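\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{mathtools, amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
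\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bw}[1]{{\textstyle\bigwedge^{#1}}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Binary forms with double roots]{A linear free resolution for the
coincident root loci $X_{(2^r,1^s)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the variety of complex binary forms of degree $n$ that are divisible
by the square of a form of degree $r$. We prove that the ideal of $X$ has a
linear minimal free resolution, beginning in degree $2n-3r+1$. We find all its
graded Betti numbers, and identify the first and last terms of the resolution as
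representations of $\SL_2(\C)$. This solves the syzygy problem for every
coincident root locus $X_{(2^r,1^s)}$. Apart from small examples, the answer was
known only for the discriminant ($r=1$) and for the variety of squares ($s=0$).
The proof constructs a resolution of the ideal generated by cubes of Vandermonde
determinants, and then takes its alternating part.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

Let $E$ be the natural representation of $\SL_2(\C)$ and let $\PP^n$ be the
projective space of lines in $\Sym^n E$, that is, of binary forms of degree $n$.
Given a partition $\lambda$ of $n$, the \emph{coincident root locus}
$X_\lambda \subseteq \PP^n$ consists of all products
$L_1^{\lambda_1}L_2^{\lambda_2}\cdots$ in which the $L_i$ are linear forms. The
search for equations of these varieties began with Cayley and Hilbert; see
\cite{Chipalkatti, LeeSturmfels, WeymanStrata} for modern work. The problem of
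finding their ideals and syzygies is described in \cite[\S 1]{RSWY} as
fundamental and largely open. The answer is classical for the rational normal
curve $X_{(n)}$ and the discriminant hypersurface $X_{(2,1^{n-2})}$. The syzygies
of the tangent developable $X_{(n-1,1)}$ were found by Aprodu, Farkas, Papadima,
Raicu and Weyman in their proof of the generic Green conjecture \cite{AFPRW}.
Most recently, Raicu, Sam, Weyman and Yang \cite{RSWY} showed that the ideal of
$X_{(a^b)}$ has a linear resolution, confirming a conjecture of Abdesselam and
Chipalkatti \cite{AC}. In this article we solve the problem for all partitions
with largest part~$2$.

\begin{theorem}\label{thm:main}
Let $r \ge 1$, let $s \ge 0$ and let $n = 2r+s$. The homogeneous ideal $I$ of
$X_{(2^r,1^s)} \subseteq \PP^n$ is generated in degree $d = 2n-3r+1$, and its
minimal free resolution is linear. There is an isomorphism of
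$\SL_2(\C)$-representations
\[ I_d \cong \bw{r-1} \Sym^{3(n-r)} E. \]
If $r \ge 2$ then $I$ has projective dimension $2r-1$, and
\[ \Tor_{2r-1}(I,\C) \cong \Sym^{r-2}\Sym^n E. \]
\end{theorem}

In Corollary~\ref{cor:betti} we give a formula for all the Betti numbers. For
instance, if $S$ is the coordinate ring of $\PP^n$, then for every $n \ge 4$ the
ideal of forms with two double roots has the minimal free resolution
\begin{equation}\label{eq:maxwell}
0 \to S(-d-3) \to S(-d-2)^{n+1} \to S(-d-1)^{4n-6} \to S(-d)^{3n-5} \to I \to 0,
\end{equation}
where $d = 2n-5$.

The varieties $X_{(2^r,1^s)}$ are the projective duals of the secant varieties of
the rational normal curve. The case $s=0$ of Theorem~\ref{thm:main} recovers the
case $a=2$ of \cite[Theorem 1.1]{RSWY}, by a different argument. There the
variety is a re-embedded projective space, whereas for $s \ge 1$ it is singular
in codimension one. For general $s$, the closest earlier results known to us
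concern the affine chart of monic forms. Kasatani, Miwa, Sergeev and Veselov
\cite{KMSV} gave a linear basis for the affine ideal when $r=2$, using Jack
polynomials, and the work of Etingof, Gorsky and Losev \cite{EGL} on Cherednik
algebras shows that $X_{(2^r,1^s)}$ is locally Cohen--Macaulay. For $n \le 7$, the
numbers and degrees of the generators of $I$ are tabulated in
\cite{LeeSturmfels}. We do not use any of these results.

We deduce Theorem~\ref{thm:main} from an explicit resolution $\cF$ of the ideal
sheaf by vector bundles. It is defined in \S\ref{subsec:definition}, after some
background on the bundles from which it is built.

\subsection{Preliminaries}\label{subsec:preliminaries}
Throughout we fix $r$, $s$ and $n$ as in Theorem~\ref{thm:main}, and set
\[ X = X_{(2^r,1^s)}, \qquad \ell = \dim X = r+s, \qquad
   d = 2\ell - r + 1. \]
We write $\cI$ for the ideal sheaf of $X$ and $[n]$ for $\{1,\ldots,n\}$. We
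identify $V_c = \Sym^c E$ with the polynomials in $z$ of degree at most $c$, and
$\PP^c$ with the space of effective divisors of degree $c$ on $\PP^1$. Symmetric
and exterior powers with negative exponent are zero. All our constructions are
$\SL_2(\C)$-equivariant. In local calculations on $(\PP^1)^c$ we may therefore
suppose that all the coordinates $x_a$ are finite.

\subsubsection*{Division by the Vandermonde determinant}
Let $\pi_c : (\PP^1)^c \to \PP^c$ be the quotient by the symmetric group $\fS_c$.
For a finite set $T$ of integers let $\Delta_T = \prod (x_a - x_b)$, where the
product is over all $a < b$ in $T$. An alternating polynomial in
$x_1, \ldots, x_c$ is uniquely the product of $\Delta_{[c]}$ and a symmetric
polynomial. Hence multiplication by $\Delta_{[c]}$ is an isomorphism
\begin{equation}\label{eq:wronskian}
\OO_{\PP^c}(k) \cong
\bigl( \pi_{c*}\OO(k+c-1,\ldots,k+c-1) \otimes \sgn \bigr)^{\fS_c}.
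\end{equation}
On global sections this is the classical Wronskian isomorphism
$H^0(\PP^c, \OO(k)) \cong \bw{c} V_{k+c-1}$; see \cite{AFPRW, McDowellWildon}.

\subsubsection*{Homological facts}
We use the acyclicity lemma of Peskine and Szpiro \cite{PeskineSzpiro} (see also
\cite[Lemma 20.11]{Eisenbud}) in the following form.
\begin{enumerate}[(A)]
\item Let $0 \to \cA_L \to \cdots \to \cA_0$ be a complex of vector bundles on a
smooth variety. If its homology in positive degrees is supported in codimension
at least $L$, then its homology in positive degrees is zero.
\end{enumerate}
The next fact follows by splitting a resolution into short exact sequences.
\begin{enumerate}[(A), start=2]
\item Let $\cA_\bullet$ be a finite left resolution of a sheaf $\cB$. If
$H^{c+h}(\cA_h) = 0$ for all $h$, then $H^c(\cB) = 0$. If every term other than
$\cA_h$ has no cohomology in any degree, then $H^c(\cB) \cong H^{c+h}(\cA_h)$ for
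all $c$.
\end{enumerate}

\subsubsection*{The Tango bundle}
Let $t \ge 1$ and let $D \in \PP^t$ be the divisor of $g \in V_t$. The fibre of
$V_t \otimes \OO(1)$ at $D$ is the space $H^0(\PP^1,\OO(D))$ of rational functions
$f/g$. The fibre of $V_{2t-2} \otimes \OO(2)$ is the space
$H^0(\PP^1,\omega(2D))$ of differentials $h\,\dd z/g^2$. Differentiation is a map
between these two bundles, and on each fibre its kernel consists of the
constants. We obtain an exact sequence of vector bundles on $\PP^t$,
\begin{equation}\label{eq:tango}
0 \to \OO \to V_t \otimes \OO(1) \xrightarrow{\ \dd\ }
V_{2t-2} \otimes \OO(2) \to N_t^\vee \to 0,
\end{equation}
which defines $N_t$. It has rank $t-1$ and determinant $\OO(-3(t-1))$. Up to
duality and twist, $N_t$ is one of the bundles found by Tango \cite{Tango}; the
presentation~\eqref{eq:tango} is a special case of \cite[Theorem 2]{BFL}. The
construction in the following proof is also used in \cite[\S 3.2]{RSWY}.

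\begin{lemma}\label{lemma:wedge}
For each $p \ge 0$ the bundle $\bw{p} N_t^\vee$ has a left resolution whose term
in position $i$, for $0 \le i \le p+1$, is $W^p_i \otimes \OO(2p-i)$, where
\[ W^p_i = \bigl( \bw{p-i} V_{2t-2} \otimes \Sym^i V_t \bigr) \oplus
           \bigl( \bw{p-i+1} V_{2t-2} \otimes \Sym^{i-2} V_t \bigr). \]
\end{lemma}

\begin{proof}
Put $\cA = V_t \otimes \OO(1)$ and $\cB = V_{2t-2} \otimes \OO(2)$. Let $\cK^p$ be
the Koszul complex of $\dd : \cA \to \cB$, with terms
$\cK^p_i = \bw{p-i}\cB \otimes \Sym^i \cA$. Multiplication by the nowhere
vanishing section $1$ of $\cA$ embeds $\cK^{p-1}_{i-1}$ in $\cK^p_i$. Since
$\dd 1 = 0$, these embeddings commute with the differentials. The quotient complex
has terms $\bw{p-i}\cB \otimes \Sym^i (\cA/\OO)$. As $\cA/\OO$ is a subbundle of
$\cB$ with quotient $N_t^\vee$, it is the standard resolution of
$\bw{p}N_t^\vee$ (see \cite[\S 2.4]{WeymanBook}). The mapping cone is therefore
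also a resolution, and its terms are $\cK^p_i \oplus \cK^{p-1}_{i-2}$.
\end{proof}

\subsubsection*{Congruences modulo cubes}
We need a second description of $N_t$, in terms of the roots of $g$.

\begin{definition}\label{defn:Q}
Let $T$ be a finite set. On $(\PP^1)^T$, let $\OO^T$ be the free sheaf with basis
$e_a$ for $a \in T$. We define $\cQ_T$ to be the subsheaf of all
$\sum_a u_a e_a$ such that
\[ u_a \equiv u_b \mod (x_a - x_b)^3 \quad\text{for all $a$, $b \in T$}. \]
If $T$ is non-empty we set $\one = \sum_{a \in T} e_a$ and
$\cN_T = \cQ_T / \OO\one$.
\end{definition}

For any $a \in T$, the condition $u_a = 0$ defines a complement to $\OO\one$ in
$\cQ_T$, so $\cQ_T \cong \OO \oplus \cN_T$. The local freeness of $\cN_T$ is a
case of Terao's theorem on Coxeter multiarrangements \cite{Terao}, and integral
formulas related to the residues below appear in \cite{BandlowMusiker}. We give
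a direct proof of the global statement that we need.

\begin{lemma}\label{lemma:residue}
Let $T = [t]$, where $t \ge 1$. There is an $\fS_t$-equivariant isomorphism
$\cN_T \cong \pi_t^* N_t$. In particular $\cN_T$ and $\cQ_T$ are vector bundles.
Moreover $\bw{t}\cQ_T = \Delta_T^3 \, \bw{t}\OO^T$.
\end{lemma}

\begin{proof}
Let $x \in (\PP^1)^t$ and let $D = \pi_t(x)$. If the $x_a$ are distinct, we pair
$\eta \in H^0(\omega(2D))$ with $u = \sum_a u_a e_a$ by
\[ \langle \eta, u \rangle = \sum_{a \in T} u_a \Res_{x_a} \eta. \]
This pairing is $\fS_t$-invariant. It vanishes if $\eta$ is exact and, by the
residue theorem, if $u = \one$. The residues may be any numbers with sum zero, so
we obtain a perfect pairing between $\pi_t^* N_t^\vee$ and $\cN_T$ away from the
diagonals.

Now consider a point at which $x_1 = x_2$ is the only coincidence, and put
$y = x_1 - x_2$. Near this point $\cQ_T$ has the basis
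\begin{equation}\label{eq:localBasis}
\one,\ y^3 e_1,\ e_3,\ \ldots,\ e_t.
\end{equation}
Write $\eta = \psi(z)\,\dd z / (z-x_1)^2(z-x_2)^2$, where $\psi$ is regular near
$x_1$ and $x_2$. Then
\[ \langle \eta, y^3 e_1 \rangle = y\,\psi'(x_1) - 2\psi(x_1), \qquad
   \langle \eta, e_a \rangle = \Res_{x_a}\eta \quad (a \ge 3). \]
Thus the pairing extends across $y=0$. When $y=0$, these $t-1$ functionals on
$H^0(\omega(2D))$ are linearly independent, as one sees by evaluating them on
$\dd z/(z-x_1)^4$ and on $\dd z/(z-x_a) - \dd z/(z-x_1)$ for $a \ge 3$. Since
$N_t$ has rank $t-1$, the extended pairing is perfect.

We now have the required isomorphism on an open set whose complement has
codimension at least $2$. Local sections of $\pi_t^*N_t$ extend uniquely across
this complement. So do local sections of $\cQ_T$, because each congruence may be
checked at the generic point of a diagonal; hence so do those of its direct
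summand $\cN_T$. The isomorphism therefore extends to $(\PP^1)^t$. Finally, the
two line bundles in the last assertion agree in codimension one,
by~\eqref{eq:localBasis}, and so are equal.
\end{proof}

\subsection{Definition of $\cF$}\label{subsec:definition}
Let $A$ be a non-empty subset of $[n]$. We pull back the bundles $\cQ_T$ and
$\cN_T$, for $T \subseteq A$, to $(\PP^1)^A$ without changing notation. For
$a \in T$, forgetting $u_a$ defines a map
$\rho_a : \cQ_T \to \cQ_{T \setminus \{a\}}$ that sends $\one$ to $\one$. We also
write $\rho_a$ for the maps induced on $\cN_T$ and on exterior powers. In the
exterior algebra on generators $\epsilon_1, \ldots, \epsilon_n$, let $\epsilon_R$
be the product, in increasing order, of the $\epsilon_a$ for $a \in R$.

\begin{definition}\label{defn:complexes}
For $p \ge 0$ we define a complex $\cC^p(A)$ on $(\PP^1)^A$, and for $p \ge 1$ we
define a complex $\cD^p$ on $(\PP^1)^n$. Their terms in homological degree
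$t \ge p$ are
\[ \cC^p(A)_t = \bigoplus_{\substack{T \subseteq A \\ |T| = t}}
     \bw{p}\cQ_T \otimes \epsilon_{A \setminus T}, \qquad
   \cD^p_t = \bigoplus_{\substack{T \subseteq [n] \\ |T| = t}}
     \bw{p-1}\cN_T \otimes \epsilon_{[n] \setminus T}, \]
and their other terms are zero. In both cases the differential is defined on the
summand for $T$ by
$\partial(\nu \otimes \epsilon) = \sum_{a \in T} \rho_a(\nu) \otimes
\epsilon_a \wedge \epsilon$.
\end{definition}

We have $\partial^2 = 0$ because the $\rho_a$ commute and the $\epsilon_a$
anticommute. The group $\fS_n$ acts on $\cD^p$ by permuting the $x_a$, the $e_a$
and the $\epsilon_a$ simultaneously. It acts on $\epsilon_{[n]}$ by the sign
representation.

For $1 \le p \le n$, let $\cJ_p$ be the ideal sheaf on $(\PP^1)^n$ generated by
the $\Delta_T^3$ with $|T| = p$. Given $\xi$ in the exterior algebra of $\OO^T$,
let $\xi(\epsilon)$ be the result of substituting $\epsilon_a$ for each $e_a$. We
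define an $\fS_n$-equivariant map
\begin{equation}\label{eq:theta}
\theta : \cD^p_p \to \OO \otimes \epsilon_{[n]}, \qquad
\theta(\nu \otimes \epsilon_{[n] \setminus T}) =
(\one \wedge \nu)(\epsilon) \wedge \epsilon_{[n] \setminus T}.
\end{equation}
When $|T| = p$, the map $\nu \mapsto \one \wedge \nu$ identifies $\bw{p-1}\cN_T$
with $\bw{p}\cQ_T$. Hence, by Lemma~\ref{lemma:residue}, the image of $\theta$ is
$\cJ_p \otimes \epsilon_{[n]}$.

\begin{definition}\label{defn:F}
We define $\cF$ to be the complex on $\PP^n$ with terms
\[ \cF_j = \Bigl( \pi_{n*} \bigl( \cD^{\ell+1}_{\ell+1+j} \otimes
   \OO(n-1,\ldots,n-1) \bigr) \Bigr)^{\fS_n} \qquad (0 \le j \le r-1). \]
We define $\phi : \cF_0 \to \OO_{\PP^n}$ by applying $\theta$ and then dividing
by $\Delta_{[n]}$, as in~\eqref{eq:wronskian}.
\end{definition}

To make the terms explicit, fix $j$ and put $t = \ell+1+j$. Let
$\sigma : \PP^t \times \PP^{n-t} \to \PP^n$ be multiplication of forms. This map
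is finite and flat, and $\sigma^*\OO(1) = \OO(1) \boxtimes \OO(1)$. Since $\fS_n$
permutes the summands of $\cD^{\ell+1}_t$ transitively, we may compute $\cF_j$ by
taking the invariants of $\fS_t \times \fS_{n-t}$ in the summand for $T = [t]$.
The second factor acts on $\epsilon_{[n] \setminus T}$ by the sign representation.
So Lemma~\ref{lemma:residue} and~\eqref{eq:wronskian} give
$\cF_j \cong \sigma_* \bigl( (\bw{\ell}N_t)(n-1) \boxtimes \OO(t) \bigr)$. In
particular $\cF_j$ is a vector bundle. As $n-1+d = 3\ell$, we may write this as
\begin{equation}\label{eq:Fj}
\cF_j(d+u) \cong \sigma_* \bigl( \cE_j(u) \boxtimes \OO(d+u+t) \bigr),
\quad\text{where } \cE_j = (\bw{\ell} N_t)(3\ell).
\end{equation}
Since $N_t$ has rank $\ell + j$ and determinant $\OO(-3\ell-3j)$, we also have
\begin{equation}\label{eq:Ej}
\cE_j \cong (\bw{j} N_t^\vee)(-3j).
\end{equation}

\begin{example}\label{ex:ex}\leavevmode
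\begin{enumerate}[(a), leftmargin=*]
\item By~\eqref{eq:Ej}, $\cE_0$ is trivial. The global sections of $\cF_0(d)$ are
therefore the symmetric polynomials $P$ in $r-1$ variables having degree at most
$3\ell-r+2$ in each variable. Up to a fixed scalar, the value of $\phi(P)$ on the
form $c\prod_{a=1}^n (z-x_a)$ is
\begin{equation}\label{eq:generators}
c^{\,d} \sum_{\substack{R \subseteq [n] \\ |R| = r-1}}
\frac{P(x_R)\, \Delta_{[n] \setminus R}^2}
     {\prod_{a \in R,\, b \notin R} (x_b - x_a)},
\end{equation}
where $x_R = (x_a)_{a \in R}$.
\item If $r=1$ then $\cF$ has the single term $\OO(-2n+2)$,
and~\eqref{eq:generators} is the discriminant.
\item If $r=2$ then $\cF$ is a map
$N_n^\vee(-d-3) \to \sigma_*\bigl( \OO(-d) \boxtimes \OO(n-1) \bigr)$ from a
bundle of rank $n-1$ to a bundle of rank $n$.
\end{enumerate}
\end{example}

\section{The ideal $I$ has a linear resolution}

\subsection{The complex $\cD^p$ resolves $\cJ_p$}
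We begin with the complexes $\cC^p(A)$. Their advantage is that they factorise
when the roots separate into two groups.

\begin{lemma}\label{lemma:C}
For every non-empty $A \subseteq [n]$ and every $p \ge 0$, the complex $\cC^p(A)$
is exact except possibly in degree $p$.
\end{lemma}

\begin{proof}
The differential of $\cC^0(A)$ is exterior multiplication by
$\sum_{a \in A}\epsilon_a$, so this complex is exact. If $p \ge |A|$ there is
nothing to prove. We suppose that $1 \le p < |A|$ and use induction on $|A|$.

Let $x \in (\PP^1)^A$ be a point whose coordinates are not all equal. Partition
$A$ into non-empty sets $A'$ and $A''$ so that $x_a \neq x_b$ whenever $a \in A'$
and $b \in A''$. Near $x$ the congruences between such pairs of indices are
vacuous, and so $\cQ_T = \cQ_{T \cap A'} \oplus \cQ_{T \cap A''}$ for every $T$.
These decompositions are compatible with the maps $\rho_a$. Multiplication in the
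exterior algebras therefore defines an isomorphism of complexes
\[ \bigoplus_{p' + p'' = p} \cC^{p'}(A') \boxtimes \cC^{p''}(A'') \cong \cC^p(A) \]
in a neighbourhood of $x$; the sign in the differential of the tensor product is
supplied by the $\epsilon_a$. By induction and the K\"unneth formula over $\C$,
the left-hand side has homology only in degree $p' + p'' = p$.

It follows that the homology of $\cC^p(A)$ in degrees greater than $p$ is
supported on the small diagonal, which has codimension $|A|-1$. By
Lemma~\ref{lemma:residue}, $\cC^p(A)$ is a complex of vector bundles, and its
length is $|A| - p \le |A|-1$. The lemma now follows from~(A).
\end{proof}

\begin{proposition}\label{prop:D}
Let $1 \le p \le n$. The sequence
\[ 0 \to \cD^p_n \to \cdots \to \cD^p_{p+1} \to \cD^p_p
   \xrightarrow{\ \theta\ } \cJ_p \otimes \epsilon_{[n]} \to 0 \]
is exact.
\end{proposition}

\begin{proof}
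We first show by induction on $p$ that $\cD^p$ has homology only in degree $p$,
and that $H_p(\cD^p)$ is isomorphic to a subsheaf of $\OO$. When $p=1$ this holds
because $\cD^1$ is the chain complex of a simplex, with coefficients in $\OO$ and
with the vertices in degree $1$. For the inductive step, the exact sequences
\[ 0 \to \bw{p-1}\cN_T \xrightarrow{\ \one\, \wedge\ } \bw{p}\cQ_T \to
   \bw{p}\cN_T \to 0 \]
commute with the $\rho_a$, and so give an exact sequence of complexes
\[ 0 \to \cD^p \to \cC^p([n]) \to \cD^{p+1} \to 0. \]
By Lemma~\ref{lemma:C}, the connecting map
$H_t(\cD^{p+1}) \to H_{t-1}(\cD^p)$ is injective for every $t \ge p+1$. Hence
$H_t(\cD^{p+1}) = 0$ if $t > p+1$, and $H_{p+1}(\cD^{p+1})$ embeds in
$H_p(\cD^p)$. This completes the induction.

Next we check that $\theta\partial = 0$. Let $|T| = p+1$, let $\nu$ be a section
of $\bw{p-1}\cN_T$, and put $\xi = \one \wedge \nu$. The terms of $\xi$ deleted by
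$\rho_a$ are those involving $e_a$, so
$(\rho_a \xi)(\epsilon) \wedge \epsilon_a = \xi(\epsilon) \wedge \epsilon_a$.
Therefore
\[ \theta\partial(\nu \otimes \epsilon_{[n] \setminus T}) =
   \sum_{a \in T} \xi(\epsilon) \wedge \epsilon_a \wedge \epsilon_{[n] \setminus T}
   = (\xi \wedge \one)(\epsilon) \wedge \epsilon_{[n] \setminus T} = 0. \]
Thus $\theta$ induces a surjection from $H_p(\cD^p)$ onto
$\cJ_p \otimes \epsilon_{[n]}$. The domain is torsion-free of rank at most one
and the codomain has rank one, so this surjection is an isomorphism.
\end{proof}

\subsection{The complex $\cF$ resolves $\cI$}
The ideal $\cJ_{\ell+1}$ is not radical, and it vanishes at \emph{every} point
having at most $\ell$ distinct coordinates. We now show that division by the
Vandermonde determinant removes both the nilpotents and the unwanted components.
This is the reason for the exponent $3$ in Definition~\ref{defn:Q}.

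\begin{proposition}\label{prop:F}
The image of $\phi$ is $\cI$, and the sequence
\[ 0 \to \cF_{r-1} \to \cdots \to \cF_0 \xrightarrow{\ \phi\ } \cI \to 0 \]
is exact.
\end{proposition}

\begin{proof}
Pushing forward along the finite map $\pi_n$ and taking $\fS_n$-invariants are
exact functors. By Proposition~\ref{prop:D} and~\eqref{eq:wronskian}, $\cF$ is
therefore a resolution of the ideal sheaf
\[ \cI' = \{ f \in \OO_{\PP^n} : \Delta_{[n]}\, \pi_n^* f \in \cJ_{\ell+1} \}. \]
We must show that $\cI' = \cI$.

Since $\OO/\cI'$ has a locally free resolution of length $r$, the
Auslander--Buchsbaum formula implies that each of its associated points has
codimension at most $r$. At a point of $(\PP^1)^n$ having $\ell+1$ distinct
coordinates, one of the generators of $\cJ_{\ell+1}$ is a unit. So $\OO/\cI'$ is
supported on the forms with at most $\ell$ distinct roots. This locus is the
union of the $X_\lambda$ for which $\lambda$ has exactly $\ell$ parts, and each
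such $X_\lambda$ is irreducible of codimension $n - \ell = r$. Hence every
associated point of $\OO/\cI'$ is the generic point of one of these $X_\lambda$.
It therefore suffices to compare $\cI'$ and $\cI$ at a form $F$ having exactly
$\ell$ distinct roots.

Let $x \in \pi_n^{-1}(F)$. Partition $[n]$ into $\ell$ blocks, by putting $a$ and
$b$ in the same block when $x_a = x_b$. Every subset of size $\ell+1$ contains
two elements of some block. Conversely, any two elements of a block lie in a
subset of size $\ell+1$ that meets each other block exactly once. Hence, near $x$,
\begin{equation}\label{eq:localJ}
\cJ_{\ell+1} = \bigl( (x_a - x_b)^3 : \text{$a$ and $b$ are in the same block}\bigr).
\end{equation}
By symmetry, membership of $\cI'$ near $F$ may be tested near $x$ alone.

Suppose first that some block contains three distinct elements $a$, $b$, $c$. The
identity
\[ (x_a-x_b)^3 + (x_b-x_c)^3 + (x_c-x_a)^3 = 3(x_a-x_b)(x_b-x_c)(x_c-x_a) \]
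shows that $\Delta_{[n]}$ lies in the ideal~\eqref{eq:localJ}. So $F$ is not in
the support of $\OO/\cI'$.

In the remaining case there are $\ell$ blocks, each of size at most $2$, and so
there are $r$ blocks of size $2$ and $s$ of size $1$. We may suppose that the
blocks of size $2$ are $\{2i-1,2i\}$ for $1 \le i \le r$. Put
$y_i = x_{2i-1} - x_{2i}$. Near $x$ we have
$\cJ_{\ell+1} = (y_1^3, \ldots, y_r^3)$, and $\Delta_{[n]}$ is a unit multiple of
$y_1 \cdots y_r$. Hence
\[ (\cJ_{\ell+1} : \Delta_{[n]}) = (y_1^2, \ldots, y_r^2). \]
The $y_i^2$, the sums $x_{2i-1} + x_{2i}$ and the simple roots
$x_{2r+1}, \ldots, x_n$ are local analytic coordinates on $\PP^n$ at $F$. In these
coordinates $X$ is the smooth subvariety on which all the $y_i^2$ vanish. So
$\cI' = \cI$ near $F$.

We conclude that the generic point of $X$ is the only associated point of
$\OO/\cI'$, and that $\cI'$ agrees with $\cI$ there. Therefore $\cI' = \cI$.
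\end{proof}

\subsection{The resolution of $I$ is linear}

\subsubsection*{Reduction to line bundles}
Let $0 \le j \le r-1$ and, as before, put $t = \ell+1+j$. By~\eqref{eq:Ej} and
Lemma~\ref{lemma:wedge}, the bundle $\cE_j$ has a left resolution with terms
\begin{equation}\label{eq:EjResolution}
W^j_i \otimes \OO_{\PP^t}(-j-i) \qquad (0 \le i \le j+1).
\end{equation}
Put $h = j+i$. Since $\sigma$ is finite, $\sigma_*$ is exact and preserves
cohomology. By Proposition~\ref{prop:F}, \eqref{eq:Fj} and two applications
of~(B), we have $H^c(\cI(d+u)) = 0$ provided that $H^{c+h}$ vanishes for each of
the line bundles
\[ \cL_{j,h}(u) = \OO_{\PP^t}(u-h) \boxtimes \OO_{\PP^{n-t}}(d+u+t)
   \qquad (0 \le j \le r-1,\ j \le h \le 2j+1). \]
In this range
\begin{equation}\label{eq:bound}
h + s \le 2j+1+s \le j + r + s = t-1,
\end{equation}
and $h+s = t-1$ only when $j = r-1$ and $h = 2r-1$. We use repeatedly that
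$\OO_{\PP^t}(k)$ has cohomology only in degree $0$ if $k \ge 0$, has no
cohomology if $-t \le k \le -1$, and has cohomology only in degree $t$ if
$k \le -t-1$.

\begin{proposition}\label{prop:cohomology}\leavevmode
\begin{enumerate}[\upshape(i), leftmargin=*]
\item $H^c(\cI(d-c)) = 0$ for all $c \ge 1$.
\item $H^0(\cI(k)) = 0$ for $k < d$, and $H^c(\cI(k)) = 0$ for $1 \le c \le s$ and
all $k$.
\item The map $\phi$ induces an isomorphism $H^0(\cF_0(d)) \cong H^0(\cI(d))$.
\item $H^{s+1}(\cI(d-s-1)) = 0$ and $H^{s+1}(\cI(d-s-2)) \cong \Sym^{r-2}V_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i) we may suppose that $c \le n$. Take $u = -c$. The second factor of
$\cL_{j,h}(u)$ has degree $d-c+t > -(n-t)$, and so has no higher cohomology. The
first factor is $\OO_{\PP^t}(-c-h)$. It has cohomology only if $c+h > t$, and then
only in degree $t$. Hence $H^{c+h}(\cL_{j,h}(u)) = 0$.

For (ii), let $0 \le c \le s$ and suppose that $H^{c+h}(\cL_{j,h}(u)) \neq 0$.
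By~\eqref{eq:bound} we have $c+h < t$, so the first factor contributes in degree
$0$. Thus $u \ge h \ge 0$. The second factor then has positive degree, and it too
contributes in degree $0$. Hence $c = 0$ and $u \ge 0$, as required.

For (iii), take $u = 0$. If $j \ge 1$ then $1 \le h \le t-1$, and so
$\cL_{j,h}(0)$ has no cohomology. Therefore $\cF_j(d)$ has no cohomology for
$j \ge 1$, and (B) applies.

For (iv), first take $u = -s-1$. By~\eqref{eq:bound} we have
$-t \le u-h \le -1$, and so none of the $\cL_{j,h}(u)$ has any cohomology. When
$u = -s-2$ the same holds, with the one exception $j = r-1$, $h = 2r-1$. In this
case $t = n$ and $\cL_{j,h}(u) = \OO_{\PP^n}(-n-1)$, and its multiplicity space
in~\eqref{eq:EjResolution} is $W^{r-1}_r = \Sym^{r-2}V_n$. Since
$(s+1) + (2r-1) = n$, two applications of (B) give
\[ H^{s+1}(\cI(d-s-2)) \cong \Sym^{r-2}V_n \otimes H^n(\OO_{\PP^n}(-n-1))
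   \cong \Sym^{r-2}V_n. \qedhere \]
\end{proof}

\subsubsection*{Regularity and depth}
It remains to translate these results into statements about the graded ideal $I$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $I = \bigoplus_k H^0(\cI(k))$. By part (i) of
Proposition~\ref{prop:cohomology}, $I$ has Castelnuovo--Mumford regularity at most
$d$, and by (ii) it is zero in degrees less than $d$. Hence $\Tor_i(I,\C)$ is
concentrated in degree $d+i$ for each $i$. That is, $I$ is generated in degree $d$
and has a linear resolution. By (iii), \eqref{eq:Fj} and~\eqref{eq:wronskian},
\[ I_d \cong H^0\bigl(\PP^{r-1}, \OO(3\ell-r+2)\bigr) \cong \bw{r-1}V_{3\ell}. \]

Now let $r \ge 2$ and let $\mathfrak{m}$ be the irrelevant ideal of $S$. We have
$H^0_\mathfrak{m}(S/I) = 0$, and $H^c_\mathfrak{m}(S/I)_k \cong H^c(\cI(k))$ for
$1 \le c \le n-1$. By (ii) and (iv), $S/I$ has depth $s+1$. Its projective
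dimension is therefore $(n+1)-(s+1) = 2r$, and that of $I$ is $2r-1$. By local
duality, $\Tor_{2r}(S/I,\C)_{k+n+1}$ is isomorphic to the part of degree $k$ in
the socle of $H^{s+1}_\mathfrak{m}(S/I)$. By linearity we need only consider
$k + n + 1 = d + 2r-1$, that is, $k = d-s-2$. By (iv), the whole of
$H^{s+1}_\mathfrak{m}(S/I)_{d-s-2}$ lies in the socle, and it is isomorphic to
$\Sym^{r-2}V_n$.
\end{proof}

\section{Final remarks}

In this section we record the equations given by our proof, compute the Betti
numbers, and end with a question about other partitions.

The first corollary is immediate from Theorem~\ref{thm:main},
Proposition~\ref{prop:cohomology}(iii) and Example~\ref{ex:ex}(a).

\begin{corollary}\label{cor:generators}
As $P$ runs over a basis for the symmetric polynomials in $r-1$ variables of
degree at most $3n-4r+2$ in each variable, the sums~\eqref{eq:generators} form a
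minimal generating set for $I$.
\end{corollary}

The Betti numbers of a linear resolution are determined by the Hilbert function.
To find this we use the following product formula, in which the binomial
coefficients are to be read as polynomials in $u$.

\begin{lemma}\label{lemma:chi}
For $0 \le j \le r-1$ we have
\[ \chi\bigl(\cE_j(u)\bigr) = \frac{\ell+u+1}{\ell+j+1}
   \binom{\ell+u-j}{\ell} \binom{2\ell+u+j+1}{j}. \]
\end{lemma}

\begin{proof}
Put $t = \ell+1+j$. The bundle $\cE_j$ on $\PP^t$ has rank $\binom{\ell+j}{j}$.
Since $N_t$ has slope $-3$, its first Chern class is zero. By Riemann--Roch,
$\chi(\cE_j(u))$ is a polynomial of degree $t$ with leading coefficient
$1/(t\,\ell!\,j!)$, and the sum of its roots is $-t(t+1)/2$.

If $j-\ell \le u \le j-1$ then, after twisting by $\OO(u)$, none of the terms
in~\eqref{eq:EjResolution} has any cohomology. This gives $\ell$ roots. Dualising
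Lemma~\ref{lemma:wedge} with $p = \ell$ gives a right resolution of $\cE_j(u)$ by
sums of the line bundles $\OO(\ell+u+i)$ for $0 \le i \le \ell+1$. These have no
cohomology if $-2\ell-j-1 \le u \le -2\ell-2$, which gives $j$ further roots. The
one remaining root is
\[ -\frac{t(t+1)}{2} - \frac{\ell(2j-\ell-1)}{2} + \frac{j(4\ell+j+3)}{2}
   = -\ell-1. \]
The polynomial in the statement has the same roots and leading coefficient.
\end{proof}

\begin{corollary}\label{cor:betti}
For $u \ge 0$ the dimension of $I_{d+u}$ is
\[ \gamma_u = \sum_{j=0}^{r-1} (-1)^j\, \frac{\ell+u+1}{\ell+j+1}
   \binom{\ell+u-j}{\ell} \binom{2\ell+u+j+1}{j} \binom{3\ell+u+1}{r-1-j}. \]
The term in position $i$ of the minimal free resolution of $I$ is
$S(-d-i)^{\beta_i}$, where
\[ \beta_i = \sum_{u=0}^{i} (-1)^u \binom{n+1}{i-u} \gamma_u. \]
\end{corollary}

\begin{proof}
Since $\cI$ is $d$-regular, $\dim I_{d+u} = \chi(\cI(d+u))$. By
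Proposition~\ref{prop:F} this equals $\sum_j (-1)^j \chi(\cF_j(d+u))$. The first
formula now follows from~\eqref{eq:Fj}, Lemma~\ref{lemma:chi} and
\[ \chi\bigl(\OO_{\PP^{n-t}}(d+u+t)\bigr) = \binom{d+u+n}{n-t}
   = \binom{3\ell+u+1}{r-1-j}. \]
By Theorem~\ref{thm:main} we have
$\sum_i (-1)^i \beta_i q^i = (1-q)^{n+1} \sum_u \gamma_u q^u$, and comparing
coefficients gives the second formula.
\end{proof}

Taking $r=2$ gives~\eqref{eq:maxwell}. Some small cases are shown below.
\[
\begin{array}{c|c|cccccc}
\lambda & d & \beta_0 & \beta_1 & \beta_2 & \beta_3 & \beta_4 & \beta_5 \\ \hline
(2,2)     & 3 & 7  & 10  & 5   & 1   &    &   \\
(2,2,1)   & 5 & 10 & 14  & 6   & 1   &    &   \\
(2,2,1,1) & 7 & 13 & 18  & 7   & 1   &    &   \\
(2,2,2)   & 4 & 45 & 139 & 182 & 126 & 46 & 7 \\
(2,2,2,1) & 6 & 78 & 232 & 281 & 176 & 58 & 8
\end{array}
\]
The first row is the Betti table displayed in \cite[\S 1]{RSWY}.

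Proposition~\ref{prop:F} gives a new proof that $X$ is locally Cohen--Macaulay.
On the other hand, when $r \ge 2$ its homogeneous coordinate ring has dimension
$r+s+1$ and depth $s+1$. So $X$ is arithmetically Cohen--Macaulay only when
$r=1$.

Our method does not apply to partitions with a part of size at least $3$. For
these the resolution need not be linear: for example $X_{(3,1)}$ is the complete
intersection of a quadric and a cubic. Theorem~\ref{thm:main} and
\cite[Theorem 1.1]{RSWY} give two families, each with two parameters, for which
it is linear.

\begin{question}
For which partitions $\lambda$ does the ideal of $X_\lambda$ have a linear minimal
free resolution?
\end{question}

\end{document}
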